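\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Nrm}{\mathrm{Nrm}}
\newcommand{\SNrm}{\mathrm{SNrm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\begin{document}
\title{Characters and injective Banach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and explicit proof of Kelly's theorem that the category of non-Archimedean Banach modules over a non-Archimedean Banach ring has enough injectives. The only input is that $\QZ$ is an injective abelian group. The proof works over any seminormed ring, and also for seminormed modules. We then show that the corresponding statements for normed modules, and for Archimedean Banach modules, are false.
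\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Over $\mathbb{R}$ or $\mathbb{C}$, the Hahn--Banach Theorem embeds every Banach space in an injective one, namely a space of bounded scalar-valued functions. Ingleton's Theorem \cite{Ingleton} plays the same role over a spherically complete field, and Ben-Bassat and Kremnizer \cite[Lemma A.42]{BK} reached all valued fields by passing to a spherical completion. Over a general Banach ring $R$ there is no Hahn--Banach Theorem for $R$-valued functionals.

Kelly \cite[Theorem 1.1]{Kelly} proved that, for a non-Archimedean Banach ring $R$, the quasi-abelian category $\Ban^{nA}_{R}$ of non-Archimedean Banach modules nevertheless has enough injectives. His proof combines local presentability, exactness of filtered colimits, and the theory of pure monomorphisms to decompose strict monomorphisms into transfinite compositions of small ones. The injectives then come from the small object argument. The purpose of this article is to write them down directly.

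\subsection{Strategy and results}

\subsubsection{Injectives from characters}
We take our functionals to be additive maps to $\QZ$, and we give $\QZ$ the \textit{trivial} norm. A bound on such a functional just says that it vanishes on a ball about the origin. In a non-Archimedean module these balls are subgroups. Hence extending a functional with the same bound amounts to extending a homomorphism of abstract abelian groups to $\QZ$, which is always possible. Coinduction from $\Z$ to $R$ restores linearity, and gives the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
Let $R$ be any seminormed ring. The categories $\Ban^{nA}_{R}$ and $\SNrm^{nA}_{R}$ of non-Archimedean Banach and seminormed $R$-modules have enough injectives.
\end{theorem}

The argument is a normed version of the proof by Eckmann and Schopf \cite{ES} of Baer's theorem \cite{Baer} that abstract modules have enough injectives. Coinduction is also standard for modules over complex Banach algebras, see \cite{Helemskii}. Treating a non-Archimedean seminorm as a filtration by subgroups is classical as well; for the homological algebra of filtered objects, see \cite[Section 3.1]{Schneiders} and \cite{SS}. What we add is the observation that trivially normed $\QZ$ supplies the missing Hahn--Banach Theorem for all base rings at once.

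\subsubsection{Obstructions to injectivity}
In the body of his paper \cite[Theorem 5.7]{Kelly}, Kelly states the theorem simultaneously for seminormed, normed, and Banach modules. Theorem \ref{thm:intromain} contains the seminormed and Banach cases. The normed case, in which strict monomorphisms must have closed image, turns out to be false.

\begin{theorem}[Theorem \ref{thm:normed}]
Let $R$ be a non-Archimedean seminormed ring with $|1|\neq0$. The category $\Nrm^{nA}_{R}$ of non-Archimedean normed $R$-modules does not have enough injectives.
\end{theorem}

Nor can the non-Archimedean condition on the modules be dropped. This settles the question for general Banach modules, left open in \cite[Remark 1.4]{Kelly}.

\begin{theorem}[Theorem \ref{thm:arch}]
Let $R$ be $\Z$, with either the Euclidean or the trivial norm. The category $\Ban_{R}$ of all Banach $R$-modules does not have enough injectives.
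\end{theorem}

\subsection{Structure}
Section \ref{sec:defs} fixes conventions. Section \ref{sec:inj} contains the whole proof of Theorem \ref{thm:intromain}. The two negative results are proved in Section \ref{sec:obstr}, and play no part in that proof.

\section{Seminormed, normed, and Banach modules}\label{sec:defs}

We use the conventions of \cite[Section 4]{Kelly}. Rings are unital but need not be commutative, and modules are right modules.

\begin{definition}
A \textit{seminormed ring} is a ring $R$ with a subadditive and submultiplicative function $|-|:R\rightarrow\mathbb{R}_{\ge0}$ such that $|0|=0$ and $|-1|\le1$. A \textit{seminormed $R$-module} is a module $M$ with a subadditive function $\rho:M\rightarrow\mathbb{R}_{\ge0}$ such that $\rho(mr)\le|r|\rho(m)$ for all $m\in M$ and $r\in R$. It is \textit{normed} if $\rho$ vanishes only at $0$, \textit{Banach} if it is normed and complete, and \textit{non-Archimedean} if $\rho(m+n)\le\max\{\rho(m),\rho(n)\}$ for all $m,n$. The same adjectives apply to rings.
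\end{definition}

The axioms give $|1|\le1$, $\rho(0)=0$, and $\rho(-m)=\rho(m)$. An $R$-linear map $f$ is \textit{bounded} if there is $C>0$ with $\rho(f(m))\le C\rho(m)$ for all $m$, and \textit{non-expanding} if this holds with $C=1$. Bounded maps are the morphisms of the categories $\SNrm_{R}\supset\Nrm_{R}\supset\Ban_{R}$. The superscript $nA$ restricts to non-Archimedean modules, and the superscript $\le1$ to non-expanding maps.

In these categories the \textit{strict monomorphisms} are the kernels. Up to isomorphism, they are the inclusions of submodules with the restricted seminorm, the submodules being closed in the normed and Banach cases. Indeed, kernels have this form, and any such submodule $M\subset N$ is the kernel of the map to $N/M$ with its quotient seminorm.

\begin{definition}
An object $I$ is \textit{injective} if every morphism $M\rightarrow I$ extends along every strict monomorphism $M\rightarrow N$. A category \textit{has enough injectives} if every object admits a strict monomorphism to an injective object.
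\end{definition}

\section{Non-Archimedean injectives}\label{sec:inj}

Throughout this section $R$ is an arbitrary seminormed ring.

\subsection{A Hahn--Banach Theorem for characters}

A \textit{character} of an abelian group is a homomorphism to $\QZ$. Since $\QZ$ is divisible, any character of a subgroup extends to the whole group \cite{Baer}. Every non-zero cyclic group has a non-zero character, so it follows that each non-zero element of an abelian group is detected by some character.

Let $|-|_{0}$ be the trivial norm on $\QZ$, which is $1$ on all non-zero elements.

\begin{definition}
Let $t\ge0$. A \textit{$t$-character} of a seminormed module $N$ is a character $\chi$ of its additive group such that $t|\chi(n)|_{0}\le\rho(n)$ for all $n\in N$.
\end{definition}

\begin{lemma}\label{lem:HB}
Let $N$ be a non-Archimedean seminormed module.
\begin{enumerate}
\item Any $t$-character of a submodule $M\subset N$ extends to a $t$-character of $N$.
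\item For each non-zero $n\in N$ there is a $\rho(n)$-character $\chi$ of $N$ with $\chi(n)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $N$ is non-Archimedean, $N_{<t}=\{0\}\cup\{n\in N:\rho(n)<t\}$ is an additive subgroup. As $|-|_{0}$ is trivial, the $t$-characters of $N$ are exactly the characters of $N/N_{<t}$. Now (1) holds because $M/M_{<t}\rightarrow N/N_{<t}$ is one-to-one, and (2) holds because $n\notin N_{<\rho(n)}$.
\end{proof}

\subsection{Coinduced modules}

\begin{construction}\label{con:I}
Let $w=(w_{s})_{s\in S}$ be a family of non-negative reals. Define $I_{w}$ to be the group of families $\phi=(\phi_{s})_{s\in S}$ of characters of $(R,+)$ for which there is $C\ge0$ with
\begin{equation}\label{eq:bound}
w_{s}|\phi_{s}(r)|_{0}\le C|r|\qquad\text{for all }s\in S\text{ and }r\in R.
\end{equation}
Let $\rho(\phi)$ be the least such $C$, and let $a\in R$ act by $(\phi a)_{s}(r)=\phi_{s}(ar)$. Since $|-|_{0}$ is non-Archimedean and $|ar|\le|a||r|$, this makes $I_{w}$ a non-Archimedean seminormed $R$-module.
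\end{construction}

\begin{lemma}\label{lem:complete}
If all $w_{s}$ are positive, then $I_{w}$ is a Banach module.
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, $\rho(\phi)=0$ forces $\phi=0$. Let $(\phi^{n})$ be a Cauchy sequence. By \eqref{eq:bound} again, each sequence $(\phi^{n}_{s}(r))_{n}$ is Cauchy for $|-|_{0}$, so it is eventually constant. The eventual values define a family of characters $\phi$. Suppose that $\rho(\phi^{m}-\phi^{n})\le\epsilon$ for all $m,n\ge n_{0}$. Letting $m\rightarrow\infty$ shows that $\phi-\phi^{n}$ satisfies \eqref{eq:bound} with $C=\epsilon$ for $n\ge n_{0}$. Hence $\phi\in I_{w}$ and $\phi^{n}\rightarrow\phi$.
\end{proof}

\begin{lemma}\label{lem:coind}
Let $N$ be a seminormed module. The non-expanding $R$-linear maps $f:N\rightarrow I_{w}$ are precisely the maps of the form
\begin{equation}\label{eq:coind}
f(n)_{s}(r)=\chi_{s}(nr),
\end{equation}
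where each $\chi_{s}$ is a $w_{s}$-character of $N$.
\end{lemma}

\begin{proof}
Given the $\chi_{s}$, we have $w_{s}|\chi_{s}(nr)|_{0}\le\rho(nr)\le\rho(n)|r|$. So \eqref{eq:coind} defines an additive map to $I_{w}$ with $\rho(f(n))\le\rho(n)$. It is $R$-linear since $f(na)_{s}(r)=\chi_{s}(nar)=f(n)_{s}(ar)$.

Conversely, given $f$, put $\chi_{s}(n)=f(n)_{s}(1)$. Then $w_{s}|\chi_{s}(n)|_{0}\le\rho(f(n))|1|\le\rho(n)$, and $\chi_{s}(nr)=(f(n)r)_{s}(1)=f(n)_{s}(r)$.
\end{proof}

\subsection{Enough injectives}

\begin{theorem}\label{thm:main}
Let $R$ be a seminormed ring. The categories $\Ban^{nA}_{R}$, $\SNrm^{nA}_{R}$, $\Ban^{nA,\le1}_{R}$, and $\SNrm^{nA,\le1}_{R}$ have enough injectives.
\end{theorem}

\begin{proof}
First we show that maps to $I_{w}$ extend. Let $M$ be a submodule of a non-Archimedean seminormed module $N$, and let $f:M\rightarrow I_{w}$ be non-expanding. Write $f$ in the form \eqref{eq:coind}, and extend each $\chi_{s}$ to a $w_{s}$-character of $N$ by Lemma \ref{lem:HB} (1). The same formula then gives a non-expanding extension of $f$ to $N$. If $f$ is only bounded, with constant $C$, apply this after multiplying the seminorm of $N$ by $C$. Thus $I_{w}$ is injective in each of the four categories to which it belongs.

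Next, let $M$ be any non-Archimedean seminormed module. Put $S=M\setminus\{0\}$ and $w_{s}=\rho(s)$. By Lemma \ref{lem:HB} (2), choose for each $s\in S$ a $w_{s}$-character $\chi_{s}$ of $M$ with $\chi_{s}(s)\neq0$. Let $\iota:M\rightarrow I_{w}$ be the non-expanding map given by \eqref{eq:coind}. For $s\in S$ we have $\iota(s)_{s}(1)=\chi_{s}(s)\neq0$. So $\iota$ is one-to-one, and
$$\rho(s)=w_{s}|\iota(s)_{s}(1)|_{0}\le\rho(\iota(s))\le\rho(s).$$
Hence $\iota$ is an isometric embedding, which proves the seminormed cases. If $M$ is normed then all $w_{s}$ are positive, so $I_{w}$ is Banach by Lemma \ref{lem:complete}. If $M$ is also complete then $\iota(M)$ is closed, which proves the Banach cases.
\end{proof}

\begin{remark}
The same proof treats the non-additive setting of \cite[Theorem 1.3]{Kelly}. Let $R$ be a monoid with zero, with a submultiplicative seminorm such that $|0|=0$ and $|1|\le1$. Take modules to be pointed seminormed sets with an action of $R$ such that $\rho(mr)\le|r|\rho(m)$, and characters to be pointed maps to $\{0,1\}$. In Lemma \ref{lem:HB}, extension by zero proves (1) and the indicator function of $n$ proves (2). With this choice $\iota(m)_{s}(1)\neq0$ exactly when $m=s$, so $\iota$ is again one-to-one. Here every submodule is the kernel of the map collapsing it to the base point, so no closedness is needed. Thus both seminormed and normed modules have enough injectives. Pointed sets are the case $R=\{0,1\}$.
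\end{remark}

\section{Categories without enough injectives}\label{sec:obstr}

\subsection{The normed case}

The proof of Theorem \ref{thm:main} embeds each object $M$ of $\Nrm^{nA}_{R}$ isometrically in an injective object of that category. If $M$ is incomplete, however, the image is not closed, so the embedding is not strict. (Kelly notes the same issue over $\mathbb{R}$ and $\mathbb{C}$ in \cite[Section 5.1.2]{Kelly}.) We show that no other construction can avoid this. The diagonal argument along a tree is in the spirit of Shelah's black boxes \cite{Shelah}.

\begin{theorem}\label{thm:normed}
Let $R$ be a non-Archimedean seminormed ring. Every injective object of $\Nrm^{nA}_{R}$ is complete. Consequently, if $|1|\neq0$, then $\Nrm^{nA}_{R}$ does not have enough injectives.
\end{theorem}

\begin{proof}
The two-sided ideal $\{r:|r|=0\}$ annihilates every normed module, so we may divide by it and assume that $R$ is normed. Let $I$ be injective, with completion $\widehat{I}$, and let $(x_{k})$ be a Cauchy sequence in $I$.

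Let $U$ be the set of finite sequences in $I$, including the empty one, and write $\ell(u)$ for the length of $u\in U$. Let $F$ be the normed module of those $(a_{u})\in R^{U}$ for which the norm $\sup_{u}2^{-\ell(u)}|a_{u}|$ is finite, and let $e_{u}\in F$ be the standard unit vectors. For a null sequence $\eta=(\eta_{0},\eta_{1},\ldots)$ in $I$, write $\eta|j=(\eta_{0},\ldots,\eta_{j-1})$, and define elements of $\widehat{I}\times F$, equipped with the maximum norm, by
$$y_{\eta,k}=\Big(x_{k}+\sum_{j<k}\eta_{j},\ \sum_{j<k}e_{\eta|j}\Big),\qquad y_{\eta}=\lim_{k\rightarrow\infty}y_{\eta,k}.$$
The first coordinate converges because $\widehat{I}$ is complete and non-Archimedean. The second converges to the indicator function $z_{\eta}$ of $\{\eta|j:j\ge0\}$. Let $Y\subset\widehat{I}\times F$ be the submodule generated algebraically by $I\times0$, all the $(0,e_{u})$, and all the $y_{\eta}$.

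The $e_{u}$ and the $z_{\eta}$ together are linearly independent. Indeed, evaluating a finite linear relation at $\eta|j$, for $j$ large, shows that the coefficient of $z_{\eta}$ is zero. Therefore $I\times0$ is the kernel of the projection $Y\rightarrow F$. Since $I$ is injective, there is a bounded retraction $g:Y\rightarrow I$.

Now define $\eta$ recursively by $\eta_{j}=-g(0,e_{\eta|j})$. This is a null sequence, as $g$ is bounded and $\rho(e_{\eta|j})\le2^{-j}$. By construction $g(y_{\eta,k})=x_{k}$ for all $k$. So $(x_{k})$ converges to $g(y_{\eta})\in I$, and $I$ is complete.

It follows that any module admitting a strict monomorphism to an injective is complete. If $|1|\neq0$, then $\bigoplus_{k\ge0}R$ with the norm $\max_{k}2^{-k}|a_{k}|$ is not complete, since the Cauchy sequence $(1,\ldots,1,0,0,\ldots)$ has no limit.
\end{proof}

\begin{remark}
The normed case of \cite[Theorem 5.7]{Kelly} relies on \cite[Lemma 4.25 (3)]{Kelly}, which requires the union of a chain of strict subobjects to be strict. A union of closed submodules need not be closed, and this accounts for the discrepancy. The seminormed and Banach cases do not use that statement.
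\end{remark}

\subsection{The Archimedean case}

For $0<p<1$ it is known that there are no non-zero injective $p$-Banach spaces, see \cite[Section 5]{CGK}. We find an obstruction over $\Z$ using the following theorem of Erd\H{o}s and Hajnal \cite{EH} (see also \cite[Theorem 3.16]{Reiher}): for every cardinal $\kappa$ and every integer $n\ge1$, there is a graph with chromatic number greater than $\kappa$ and with no odd cycle of length less than $n$.

\begin{theorem}\label{thm:arch}
Let $R$ be $\Z$, with either the Euclidean or the trivial norm. An injective object of $\Ban_{R}$ has no element of order $2$. In particular, $\Z/2\Z$ embeds in no injective object, and $\Ban_{R}$ does not have enough injectives.
\end{theorem}

\begin{proof}
Let $I$ be injective, and let $x\in I$ satisfy $2x=0$. Choose disjoint graphs $G_{n}$, $n\ge1$, as above, with $\kappa$ the cardinality of $I$. Let $N$ be the $\mathbb{F}_{2}$-vector space whose basis consists of all their vertices and one further element $e$. Give each basis vector cost $1$, and for each edge $uv$ of $G_{n}$ give the vector $e+u+v$ cost $1/n$. Let $\rho(y)$ be the infimum of the total costs of finite sets of these vectors with sum $y$. This makes $N$ a seminormed $R$-module.

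We claim that $\rho(e)=1$. A set with sum $e$ and cost less than $1$ can contain only edge vectors. Comparing coefficients, the number of these edges is odd, and each vertex lies on an even number of them. So they split into cycles, one of which is odd. This cycle lies in some $G_{n}$, and therefore costs at least $1$, a contradiction.

Thus $\{0,e\}$ embeds as a closed submodule of the separated completion of $N$. Extending $e\mapsto x$ to this completion gives a homomorphism $g:N\rightarrow I$ with $g(e)=x$, bounded by some constant $C$. For each $n$, the map $g$ is not a proper colouring of $G_{n}$, so $g(u)=g(v)$ for some edge $uv$ of $G_{n}$. Since $u+v=u-v$ in $N$, we get $x=g(e+u+v)$, and so $\rho(x)\le C/n$. Hence $x=0$.
\end{proof}

In particular $\mathbb{R}/\Z$ is not injective over $\Z$ with the Euclidean norm, which answers the question in \cite[Example 5.4]{Kelly}.

\begin{thebibliography}{CGK14}

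\bibitem[Bae40]{Baer}
R.~Baer, \textit{Abelian groups that are direct summands of every containing abelian group}, Bull. Amer. Math. Soc. \textbf{46} (1940), 800--806.

\bibitem[BK17]{BK}
O.~Ben-Bassat and K.~Kremnizer, \textit{Non-Archimedean analytic geometry as relative algebraic geometry}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 49--126, arXiv:1312.0338.

\bibitem[CGK14]{CGK}
F.~Cabello S\'anchez, J.~Garbuli\'nska-W\k{e}grzyn, and W.~Kubi\'s, \textit{Quasi-Banach spaces of almost universal disposition}, J. Funct. Anal. \textbf{267} (2014), 744--771, arXiv:1309.7649.

\bibitem[EH66]{EH}
P.~Erd\H{o}s and A.~Hajnal, \textit{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem[ES53]{ES}
B.~Eckmann and A.~Schopf, \textit{\"Uber injektive Moduln}, Arch. Math. \textbf{4} (1953), 75--78.

\bibitem[Hel89]{Helemskii}
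A.~Ya.~Helemskii, \textit{The homology of Banach and topological algebras}, Kluwer, Dordrecht, 1989.

\bibitem[Ing52]{Ingleton}
A.~W.~Ingleton, \textit{The Hahn--Banach theorem for non-Archimedean-valued fields}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 41--45.

\bibitem[Kel26]{Kelly}
J.~Kelly, \textit{Proto-exact categories and injective Banach modules}, 2026, arXiv:2603.07840.

\bibitem[Rei24]{Reiher}
C.~Reiher, \textit{Graphs of large girth}, 2024, arXiv:2403.13571.

\bibitem[Sch99]{Schneiders}
J.-P.~Schneiders, \textit{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. \textbf{76} (1999).

\bibitem[She08]{Shelah}
S.~Shelah, \textit{Black boxes}, 2008, arXiv:0812.0656.

\bibitem[SS13]{SS}
P.~Schapira and J.-P.~Schneiders, \textit{Derived category of filtered objects}, 2013, arXiv:1306.1359.

\end{thebibliography}

\end{document}
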